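\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\d{\mathrm{d}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\Large\bf Extremal process for branching Brownian motion\\ with infinitely many types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Brownian particles whose genealogy is an arbitrary random tree. Suppose that the tree grows at exponential rate $\lambda$, with deviations over a time $s$ controlled by $\psi(s)$. If $\int^\infty\psi(s)s^{-3/2}\d s<\infty$, the maximum is located at $\sqrt{2t\log\E N_t}-\frac{3}{2\sqrt{2\lambda}}\log t$, where $N_t$ is the population size. If the tree also has a local limit, the extremal process converges to a randomly shifted decorated Poisson process. The integral test is sharp. This applies to multitype branching Brownian motion with an arbitrary type space, where irreducibility no longer determines the correction: one slow type can turn $3/2$ into $2$, or create a $\log\log t$ term. Beyond the test, new coefficients appear. In a half-plane with a drift towards an absorbing boundary, the extremal process converges with $3/2$ replaced by $1+\pi/\omega$, for an explicit angle $\omega$.
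\end{abstract}

\section{Introduction and notation}

\subsection{Background}

In a binary branching Brownian motion (BBM), particles diffuse on the line and split in two at rate $\lambda$. Put $\theta=\sqrt{2\lambda}$. Bramson \cite{Br1,Br2} proved that the rightmost position, centered by $\theta t-\frac{3}{2\theta}\log t$, converges in law. Lalley and Sellke \cite{LS} identified the limit as a randomly shifted Gumbel law. By \cite{ABBS,ABK}, the whole configuration, centered in the same way, converges to a randomly shifted decorated Poisson process.

Hou, Ren and Song \cite{HRS} extended these results to finitely many types with an irreducible mean matrix, $\lambda$ being the Perron--Frobenius eigenvalue. They contrast this with reducible systems, for which the correction can be different \cite{BM,Bel,MR}. In a cascade of $k$ types with equal rates, for example, $3/2$ becomes $3/2-(k-1)$ \cite{Bel,St}. For martingales and traveling waves with finitely many type-dependent motions, see \cite{LRSY}.

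This raises the question of which feature of the reproduction mechanism decides the correction. The question is most pressing when the type is an age, a genotype or a transversal position. The type space is then infinite, and there need not be any Perron--Frobenius asymptotics. The results we know in this direction concern particular models, such as periodic environments \cite{LTZ} and BBM in $\R^d$ \cite{BKLMZ}.

When all types move in the same way, as in \cite{HRS}, they affect the positions only through the genealogical tree. We therefore study Brownian motion indexed by a general tree. At this level of generality, speeds were found by Lyons and Pemantle \cite{LP}. The general convergence theorem of Ding, Roy and Zeitouni \cite{DRZ} concerns Gaussian fields whose covariance is logarithmic up to a bounded error, whereas the deviations below are unbounded. Changes of the correction caused by time-dependent environments were found in \cite{FZ,MM}.

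Let $\T$ be the random genealogy of a population that starts from one particle and has finitely many births in bounded time intervals. Deaths are allowed, and a parent that survives a birth counts as one of its children. We assume no independence or Markov property, and $\T$ may be deterministic. Let $Z(t)$ be the set of particles at time $t$, and put $N_t=\#Z(t)$ and $n(t)=\E N_t\in(0,\infty)$. For $u\in Z(t)$, $u_s\in Z(s)$ is its ancestor at time $s$. For $v\in Z(s)$, $N_t(v)$ is the number of its descendants at time $t$. Particles carry marks $I_u(t)$ in a Polish space $S$, possibly a single point, and the marks are part of $\T$.

Given $\T$, the particles perform independent standard Brownian motions, each from the place of its birth, the first one from $0$. We write $X_u(s)$, $s\le t$, for the ancestral path of $u\in Z(t)$, and $M_t=\max_{u\in Z(t)}X_u(t)$.

\subsection{Main results}

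A \emph{gauge} is a concave nondecreasing function $\psi$ on $[0,\infty)$ such that $\psi'(0)<\infty$, $\psi(s)\ge(1+s)^{1/4}$, and $\psi(s)/\sqrt s$ is nonincreasing. Examples are $C(1+s)^\alpha$ with $C\geq1$ and $1/4\le\alpha\le1/2$. The lower bound is only a normalization, since enlarging $\psi$ weakens our hypotheses. Put $\psi_t(s)=\psi(s\wedge(t-s))$. Fix $\lambda>0$ and let
\[
\ell(t)=\log n(t)-\lambda t .
\]
We call $u\in Z(t)$ \emph{$K$-regular} if
\[
N_t(u_j)\le n(t)^{1-j/t}e^{K\psi_t(j)}\qquad\text{for all integers }0\le j\le t .
\]
Let $N_t^K$ be the number of $K$-regular particles. Our first two hypotheses say that the mean growth is nearly exponential, and that a typical particle has no abnormally large family.
\begin{itemize}
\item[(A1)] $|\ell(t)-\ell(s)|\le\psi(|t-s|)$ for all $s,t\ge0$.
\item[(A2)] $\lim_{K\to\infty}\limsup_{t\to\infty}\E(N_t-N_t^K)/n(t)=0$.
\end{itemize}
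If $N_t^K>0$, then $N_t\le e^{K\psi(0)}n(t)$. So (A2) makes $N_t/n(t)$ uniformly integrable as $t\to\infty$. The condition on the gauge is
\begin{equation}\label{test}
\int_1^\infty\psi(s)s^{-3/2}\,\d s<\infty .
\end{equation}
It implies $\psi(s)=o(\sqrt s)$. With $\theta=\sqrt{2\lambda}$, define
\begin{equation}\label{mt}
m(t)=\theta t+\frac1\theta\Big(\ell(t)-\frac32\log t\Big).
\end{equation}
Under (A1) and \eqref{test}, $m(t)=\sqrt{2t\log n(t)}-\frac3{2\theta}\log t+o(1)$.

\begin{thrm}\label{T1}
Assume (A1), (A2) and \eqref{test}. Then for every $\varepsilon>0$,
\[
\lim_{x\to\infty}\limsup_{t\to\infty}\Big[\P\big(M_t>m(t)+x\big)+\P\big(M_t<m(t)-x,\ N_t\ge\varepsilon n(t)\big)\Big]=0 .
\]
\end{thrm}

For convergence in law, the tree must settle down near its root and near a typical leaf. For $u\in Z(t)$, let $\mathbf t_r(u)$ be the tree of height $r$ formed by $u_{t-r}$ and its descendants up to time $t$, with their marks at time $t$.
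\begin{itemize}
\item[(A3)] There are random weights $W(v)$ and probability measures $\nu_r$ such that, for all $s,r\in\N=\{0,1,\dots\}$ and all bounded measurable $G$,
\[
\sum_{v\in Z(s)}\Big|\frac1{n(t)}\sum_{u\in Z(t):\,u_s=v}G(\mathbf t_r(u))-W(v)\nu_r(G)\Big|\longrightarrow0\quad\text{in probability}.
\]
\end{itemize}
The weight of the initial particle is $W=\lim N_t/n(t)$, and $\E W=1$ under (A2). Define
\[
\mathcal E_t=\sum_{u\in Z(t)}\delta_{(X_u(t)-m(t),\,I_u(t))}.
\]
Point processes are tested against bounded continuous functions that vanish when the position is sufficiently negative. This is stronger than vague convergence.

\begin{thrm}\label{T2}
Assume (A1)--(A3) and \eqref{test}. As $L\to\infty$ in $\N$,
\[
D_L=\sum_{v\in Z(L)}W(v)\,(\theta L-X_v(L))_+\,e^{\theta X_v(L)-\lambda L}
\]
converges in probability to a finite $D_\infty$, and $\{D_\infty>0\}=\{W>0\}$ a.s. There are a constant $C_*\in(0,\infty)$ and a point process $\mathcal D$ with rightmost position $0$, both determined by $\lambda$ and $(\nu_r)$, such that
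\[
\lim_{t\to\infty}\P(M_t\le m(t)+x)=\E\exp\{-C_*D_\infty e^{-\theta x}\},\qquad x\in\R,
\]
and $\mathcal E_t$ converges in distribution to $\sum_j(x_j+\mathcal D_j)$. Here, given $D_\infty$, the $x_j$ form a Poisson process with intensity $C_*D_\infty\theta e^{-\theta x}\d x$, and the $\mathcal D_j$ are independent copies of $\mathcal D$, shifted in position by $x_j$.
\end{thrm}

Thus the root of the tree determines the random shift, the neighborhood of a typical leaf determines the decoration, and the rest of the tree enters only through $n(t)$. Condition \eqref{test} cannot be weakened.

\begin{thrm}\label{T3}
For every gauge violating \eqref{test}, there is a tree satisfying (A1)--(A3), with $W>0$ a.s., for which $M_t-m(t)\to-\infty$ in probability.
\end{thrm}

Now let $\T$ come from a multitype branching process, with types $I_u(t)\in S$ and initial type $o$. This means that, given the past up to time $s$, the particles of $Z(s)$ start independent copies of the process from their types. The types may be kept as marks or discarded. Let $P_tf(i)=\E_i\sum_{u\in Z(t)}f(I_u(t))$ be the mean semigroup. For some $\delta\in(0,1]$ and $C<\infty$, consider the following conditions.
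\begin{itemize}
\item[(M1)] $\sup_{i\in S}\sup_{s\le1}\E_iN_s^{1+\delta}<\infty$.
\item[(M2)] $P_s\big[(P_{t-s}1)^{1+\delta}\big](o)\le n(t)^{1+\delta(1-s/t)}e^{C\psi_t(s)}$ for $t\ge1$ and $0\le s\le t$.
\item[(M3)] There are a function $h$ and probability measures $\nu_r$ such that, for $i\in S$, $s,r\in\N$ and bounded measurable $G$,
\[
\frac1{n(t)}\,\E_i\sum_{u\in Z(t-s)}G(\mathbf t_r(u))\longrightarrow e^{-\lambda s}h(i)\nu_r(G).
\]
\end{itemize}
The expectation in (M3) equals $P_{t-s-r}F(i)$, where $F(j)=\E_j\sum_{u\in Z(r)}G(\mathbf t_r(u))$. So (M3) is a ratio limit property of $P_t$.

\begin{thrm}\label{T4}
For any gauge, (A1), (M1) and (M2) imply (A2). If (M3) also holds, then so does (A3), and $W=\lim_s e^{-\lambda s}\sum_{u\in Z(s)}h(I_u(s))$ in probability.
\end{thrm}

\begin{cor}\label{C1}
Assume (M1) and $\sup_{t,i}e^{-\lambda t}P_t1(i)<\infty$. Suppose that $e^{-\lambda t}P_tf(i)\to h(i)g(f)$ for all $i$ and all bounded measurable $f$, where $g$ is a probability measure and $h(o)>0$. Then Theorem \ref{T2} applies, with the types as marks, and $m(t)=\theta t-\frac3{2\theta}\log t+\mathrm{const}+o(1)$.
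\end{cor}

No rate of convergence is required here. For finite $S$, this gives the convergence of the extremal process proved in \cite{HRS}. The next corollary shows that irreducibility alone does not give Bramson's correction.

\begin{cor}\label{C2}
Let $S=\mathbb Z$ or $\mathbb Z^2$ and $o=0$. Let the type of each particle perform a simple random walk with jump rate $1$. Particles split in two at rate $\lambda$, except that type $0$ splits at rate $\lambda-\beta$, where $0<\beta\le\lambda$. Then Theorem \ref{T2} applies to the unmarked process, $D_\infty>0$ a.s., and $\mathcal D$ is the decoration of single-type BBM. Up to a convergent term,
\[
m(t)=\theta t-\frac2\theta\log t\quad(S=\mathbb Z),\qquad
m(t)=\theta t-\frac3{2\theta}\log t-\frac1\theta\log\log t\quad(S=\mathbb Z^2).
\]
\end{cor}

Our last theorem treats natural models that lie beyond \eqref{test}. Let $\Sigma\subset\R^k$ be an open convex cone. Let $\rho\in\R^k$ satisfy $|\rho|^2<2\lambda$ and $\rho\cdot y\ge c|y|$ on $\Sigma$, for some $c>0$. Particles $(X_u,Y_u)$ move in $\R\times\Sigma$ as Brownian motions with drift $(0,-\rho)$, split in two at rate $\lambda$, and are killed on the boundary. The first one starts from $z_0=(0,y_0)$, with $y_0\in\Sigma$. We regard $Y_u$ as the type. For this model put
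\begin{equation}\label{cone}
\theta=\sqrt{2\lambda-|\rho|^2},\qquad\Gamma=\{(x,y)\in\R\times\Sigma:\theta x+\rho\cdot y<0\}.
\end{equation}
Let $p$ be the degree of homogeneity of the positive harmonic function on $\Gamma$ that vanishes on $\partial\Gamma$.

\begin{thrm}\label{T5}
In this model, let
\[
m(t)=\theta t-\frac1\theta\Big(p+\frac{k+1}2\Big)\log t .
\]
Then $M_t-m(t)$ and $\sum_u\delta_{(X_u(t)-m(t),Y_u(t))}$ converge in law to limits of the form described in Theorem \ref{T2}, with a finite random variable $D_\infty$ that is a.s.\ positive exactly on survival. For the half-plane, $\Sigma=(0,\infty)$ and $0<\rho<\sqrt{2\lambda}$, the centering is
\[
m(t)=\theta t-\frac1\theta\Big(1+\frac\pi\omega\Big)\log t,\qquad\omega=\arccos\frac{\rho}{\sqrt{2\lambda}} .
\]
\end{thrm}

\begin{remark}\rm
(i) In the half-plane, the coefficient $1+\pi/\omega$ takes every value in $(3,\infty)$. The mean number of surviving particles is of order $t^{-3/2}e^{\theta^2t/2}$, for which \eqref{mt} would give the coefficient $3$. So (A2) cannot be dropped from Theorem \ref{T1}. For the half-plane without drift, the derivative martingale and the traveling waves were constructed in \cite{BGKM}.

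(ii) Formula \eqref{laplace} below holds for all measurable test functions that vanish far to the left. By McKean's representation, it is also a convergence theorem for the associated F-KPP systems, with any measurable $[0,1]$-valued initial data vanishing on a right half-line.

(iii) Diffusion coefficients that depend on the type are not covered.
\end{remark}

The proofs use Bramson's barriers and entropic repulsion \cite{Br1,Br2}, and a truncated second moment argument with a cut shortly before time $t$, as in \cite{Ai,BDZ}. The test \eqref{test} is classical for one Brownian motion and a moving boundary \cite{DE,U}. Recovering the decoration from translation covariance follows \cite{Ma}. We apply these tools conditionally on the tree, so no eigenfunction, spine or F-KPP equation is needed. Theorems \ref{T2} and \ref{T5} are proved together, the first corresponding to $k=0$.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that does not depend on the times or points involved, and $f\asymp g$ if $f\lesssim g\lesssim f$. In Sections 2--5 the gauge satisfies \eqref{test}. We often use that $\psi$ is subadditive and Lipschitz, and that $\sum_{j\ge0}(1+j)^Ce^{-\psi(j)}<\infty$ for every $C$.

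\section{Brownian bridges in a cone}

Let $e=(1,0,\dots,0)$, and let $\Gamma\subsetneq\R^d$ be an open convex cone with $\Gamma-e\subset\Gamma$. Let $U$ be its positive harmonic function vanishing on $\partial\Gamma$, extended by $0$. It is homogeneous of some degree $p\ge1$. Put $\kappa=p+d/2$. Let $g_T$ be the Gaussian density and $g^\Gamma_T$ the transition density of Brownian motion killed outside $\Gamma$. We use two known facts: there are $C,\chi>0$ such that
\begin{align}
g_T^\Gamma(z,z')&\le C\,U(z)U(z')\,T^{-\kappa}e^{-|z-z'|^2/(CT)},\label{hk1}\\
\lim_{T\to\infty}T^\kappa g_T^\Gamma(z,z')&=\chi\,U(z)U(z').\label{hk2}
\end{align}
For $d=1$ they follow from the reflection principle. In general, \eqref{hk1} is the Dirichlet heat kernel bound for uniform domains \cite[Chapter 5]{GS}, combined with $\int_{B(z,r)}U^2\gtrsim r^{2\kappa}$ for $z\in\Gamma$. For \eqref{hk2}, see \cite[Lemma 1]{BS} and \cite[Lemma 18]{DW}.

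Let $\bP^T_{z,z'}$ be the law of the Brownian bridge $B$ of length $T$ from $z$ to $z'$. For a function $f$ on $[0,T]$, put
\[
\mathcal B(f)=\{B_s\in\Gamma+f(s)e\text{ for all }0\le s\le T\}.
\]
This event increases with $f$.

\begin{lemma}\label{bridge}
Fix $H>0$.

(i) For all $z,z'\in\R^d$ and $T>0$, $\ \bP^T_{z,z'}(\mathcal B(H\psi_T))\lesssim(1+|z|+|z'|)^{2p}T^{-p}$.

(ii) For fixed $z,z'$,
\[
\lim_{L\to\infty}\limsup_{T\to\infty}T^p\,\bP^T_{z,z'}\big(\mathcal B(H\psi_T);\ B_s\notin\Gamma-H\psi_T(s)e\text{ for some }s\in[L,T-L]\big)=0 .
\]
\end{lemma}
\textbf{Proof: } Write $\sigma(s)=s\wedge(T-s)$. In Steps 1 and 2 we assume $|z|,|z'|\le R$ and $1\le R\le\sqrt T$.

{\bf Step 1.} For every $c>0$, uniformly in $s\in[0,T]$,
\begin{equation}\label{expmom}
\bE^T_{z,z'}\Big[\exp\Big\{\frac{c|B_s|}{R+\sqrt{\sigma(s)}}\Big\};\mathcal B(0)\Big]\lesssim R^{2p}T^{-p}.
\end{equation}
By time reversal we may take $s\le T/2$. Since $g_T(z'-z)\gtrsim T^{-d/2}$, applying \eqref{hk1} on $[s,T]$ bounds the left side by a constant times
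\[
R^pT^{-p}\int g_s^\Gamma(z,w)|w|^pe^{c|w|/(R+\sqrt s)}\,\d w .
\]
The integral is $\lesssim R^p$. To see this, use $g_s^\Gamma\le g_s$ when $s\le R^2$, and \eqref{hk1} when $s>R^2$.

{\bf Step 2.} Suppose that $f(0)=f(T)=0$ and that $f'$ has bounded variation. Set
\[
\|f\|=\int_{(0,T)}\big(R+\sqrt{\sigma(s)}\big)\,|f''|(\d s).
\]
The Green function of $-\d^2/\d s^2$ on $[0,T]$ is at most $\sqrt{\sigma(s)\sigma(s')}$, so $\int(f')^2\le\|f\|^2$. Let $l$ be the affine interpolation of the first coordinates of $z$ and $z'$. The Cameron--Martin formula and integration by parts give
\[
\bP^T_{z,z'}(\mathcal B(f))=\bE^T_{z,z'}\Big[\exp\Big\{\int(B_s\cdot e-l(s))f''(\d s)-\frac12\int(f')^2\Big\};\mathcal B(0)\Big].
\]
The first integral is linear in $f$. Its absolute value is at most $\|f\|\Theta_f$, where
\[
\Theta_f=1+\int\frac{|B_s|}{R+\sqrt{\sigma(s)}}\,\mu_f(\d s)
\]
for a probability measure $\mu_f$. Jensen's inequality and \eqref{expmom} give $\bE^T_{z,z'}[e^{c\Theta_f};\mathcal B(0)]\lesssim R^{2p}T^{-p}$ for every $c$. Now use $|e^x-e^y|\le|x-y|(e^x+e^y)$ and the Cauchy--Schwarz inequality. For $f,\tilde f$ with norms bounded by a fixed constant, we obtain
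\begin{equation}\label{CM}
\bP^T_{z,z'}(\mathcal B(f))\lesssim R^{2p}T^{-p},\qquad
\big|\bP^T_{z,z'}(\mathcal B(f))-\bP^T_{z,z'}(\mathcal B(\tilde f))\big|\lesssim\|f-\tilde f\|R^{2p}T^{-p}.
\end{equation}

{\bf Step 3.} For $b\ge0$ define
\[
\psi^b(s)=\int_0^s\psi'(x\vee b)\,\d x,\qquad\psi_T^b=\psi^b\circ\sigma,\qquad J(b)=\int_0^\infty\psi'(x\vee b)x^{-1/2}\,\d x .
\]
Then $\psi\le\psi(b)+\psi^b$ and $2\sqrt b\,\psi'(b)\le J(b)\le J(0)$. By \eqref{test}, $J(0)<\infty$ and $J(b)\to0$ as $b\to\infty$. Integration by parts gives
\begin{equation}\label{norm}
\|\psi^b_T\|\le2R\psi'(b)+J(b).
\end{equation}

For (i), take $\sqrt b=1+|z|+|z'|$ and translate the bridge by $-H\psi(b)e$. The new endpoints have norm at most $R=(1+H\psi(1))\sqrt b$. If $R>\sqrt T$, the claim is trivial. Otherwise it follows from \eqref{CM} with $f=H\psi_T^b$, whose norm is bounded by \eqref{norm}.

For (ii), translate the bridge by $-H\psi(0)e$ and apply \eqref{CM} with $f=H\psi_T^0$ and $\tilde f=f-3H\psi_T^b$. Here $R$ is fixed. This shows that
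\[
\limsup_{T\to\infty}T^p\,\bP^T_{z,z'}\big(\mathcal B(H\psi_T)\setminus\mathcal B(H\psi_T-3H\psi_T^b)\big)\longrightarrow0\quad\text{as }b\to\infty .
\]
If $\psi(L)\ge3\psi(b)$, then $\psi_T-3\psi_T^b\le-\psi_T$ on $[L,T-L]$, and (ii) follows.
\qed

\section{Estimates for the extremal particles}

In Sections 3--5, $\T$ is any tree satisfying (A1) and (A2), and the particles move as in Theorem \ref{T5}. We take $\theta$ and $\Gamma$ from \eqref{cone}, with $d=k+1$. We allow $k=0$. In that case there is no second coordinate and no killing, $\Gamma=(-\infty,0)$, $U(z)=(-z)_+$ and $\kappa=3/2$.

Killed particles continue to move and reproduce for the purpose of counting. A particle \emph{survives} if its $Y$-path has stayed in $\Sigma$. Only surviving particles enter $M_t$ and $\mathcal E_t$, and the atoms of $\mathcal E_t$ are $(X_u(t)-m(t),Y_u(t),I_u(t))$. Put
\[
a_t=\frac{\ell(t)-\kappa\log t}\theta=o(\sqrt t),\qquad m(t)=\theta t+a_t,\qquad V(z)=-(\theta,\rho)\cdot z,
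\]
\[
\xi_u(s)=(X_u(s)-\theta s,\,Y_u(s)),\qquad\eta_u(s)=\xi_u(s)-\frac st\,a_te .
\]
Fix $A\ge0$ and let $\Delta=(-A,\infty)\times\Sigma$. On $\Delta$ we have $V(z)\le C-c|z|$.

Given $\T$, each $\eta_u$ is a Brownian motion with drift $-(\theta,\rho)-(a_t/t)e$. Write $\eta$ for one such path. Under $\bP_z$, let $\eta$ start from $z$ and have drift $-(a_t/t)e$ instead. By Girsanov's theorem, for a functional $F$ of a path of length $T$ started at $z$,
\begin{equation}\label{gir}
\E F(\eta)=q^T\,\bE_z\big[e^{V(\eta(T))-V(z)}F(\eta)\big],\qquad q=e^{-\lambda-\theta a_t/t}=\Big(\frac{t^\kappa}{n(t)}\Big)^{1/t}.
\end{equation}
Note that $q\to e^{-\lambda}$. By (A1) and concavity, $|\ell(s)-\frac st\ell(t)|\le2\psi_t(s)$. Also $t^{s/t}\le1+s$. Hence
\begin{align}
n(s)q^s&\le(1+s)^\kappa e^{2\psi_t(s)},\label{G1}\\
N_t(u_j)q^{t-j}&\le(1+t-j)^\kappa e^{K\psi_t(j)}\quad\text{if $u$ is $K$-regular}.\label{G2}
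\end{align}

Let $0\le s_1<s_2\le T\le t$ and $K\geq0$. On $[s_1,s_2]$ we have
\[
\psi_T(s)\le\psi_T(s_1)+\psi_T(s_2)+\psi_{s_2-s_1}(s-s_1).
\]
Bridges do not depend on the drift, so Lemma \ref{bridge}(i) applies after a translation. Under $\bP$, given $\eta(s_1)=z$, the density of $\eta(s_2)$ at $z'$ on the event that $\eta$ stays in $\Gamma+(K+H\psi_T)e$ during $[s_1,s_2]$ is therefore
\begin{equation}\label{dens}
\lesssim\big(K+\psi_T(s_1)+\psi_T(s_2)+|z|+|z'|\big)^{2p}(s_2-s_1)^{-\kappa}.
\end{equation}
The constant depends on $H$ but not on $K$.

In the next lemma $\eta(0)=z_0$, and $T=t-s_0$ for a fixed $s_0\in\N$. We write
\[
\mathcal A(f)=\{\eta(s)\in\Gamma+f(s)e\text{ for }0\le s\le T,\ \eta(T)\in\Delta\}.
\]

\begin{lemma}\label{one}
Fix $H>0$. The following hold for large $t$, with constants independent of $s_0$.

(a) $\P(\mathcal A(H\psi_T),\eta(T)\in\d z)\lesssim q^TT^{-\kappa}(1+|z|)^{2p}e^{V(z)}1_\Delta(z)\,\d z$.

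(b) There are $\varepsilon_L\to0$ such that, for each fixed $L$,
\[
\P\big(\mathcal A(H\psi_T);\ \eta(s)\notin\Gamma-H\psi_T(s)e\text{ for some }s\in[L,T-L]\big)\le\varepsilon_Lq^TT^{-\kappa}.
\]

(c) There is $K_1>0$ such that $\P(\mathcal A(K_1-H\psi_T))\gtrsim q^TT^{-\kappa}$.

(d) Let two copies of $\eta$ coincide up to time $s\in[0,T]$ and move independently afterwards. For $x\in\R$, the probability that both realize $\mathcal A(H\psi_T)$ and that $V(\eta(s))\ge x$ is
\[
\lesssim e^{-x}q^{2T-s}\,T^{-\kappa}(1+T-s)^{-\kappa}\big(1+s\wedge(T-s)\big)^{4p}.
\]
\end{lemma}
\textbf{Proof: } Part (a) follows from \eqref{gir} and \eqref{dens}. For (b), condition on $\eta(T)$ and apply Lemma \ref{bridge}(ii), with the bound in (a) as a dominating function.

For (c), choose $K_0>0$ so that $\Gamma+K_0e$ contains $z_0$ and meets $\Delta$. Since $a_t=o(\sqrt t)$, \eqref{hk2} and Fatou's lemma give $\P(\mathcal A(K_0))\gtrsim q^TT^{-\kappa}$. Apply (b) with $H\vee K_0$ in place of $H$. For large $L$, at least half of this probability comes from paths that stay in $\Gamma-H\psi_Te$ during $[L,T-L]$. So $K_1=K_0+H\psi(L)$ works.

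For (d), put $\sigma=s\wedge(T-s)$. Let $F(z)$ be the $\bP$-expectation, given $\eta(s)=z$, of $e^{V(\eta(T))}$ on the event that $\eta$ stays in $\Gamma+H\psi_Te$ during $[s,T]$ and ends in $\Delta$. Apply \eqref{gir} to each of the three pieces of path. The probability in (d) is then
\[
\lesssim e^{-x}q^{2T-s}\,\bE_{z_0}\big[F(\eta(s))^2;\ \eta\in\Gamma+H\psi_Te\text{ during }[0,s]\big].
\]
By \eqref{dens} and the boundedness of $F$,
\[
F(z)\lesssim(1+\sigma+|z|)^{2p}(1+T-s)^{-\kappa}.
\]
If $s\le T/2$, use this for both factors, together with $\bE_{z_0}|\eta(s)|^{4p}\lesssim(1+\sigma)^{4p}$. If $s>T/2$, use it for one factor, and use \eqref{dens} on $[0,s]$. It remains to bound $\int(1+\sigma+|z|)^{4p}F(z)\d z$. Dropping the barrier from $F$ and integrating first in $z$ shows that this is $\lesssim(1+\sigma)^{4p}$.
\qed

For $K\ge1$ define the barrier
\[
b(s)=K+\frac3\theta\psi_t(s).
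\]
A particle is \emph{inside} at time $s$ if $\eta_u(s)\in\Gamma+b(s)e$. For a surviving particle this means $V(\eta_u(s))>-\theta b(s)$. We take $K$ so large that the initial particle starts inside. Let $\mathcal N$ be the set of surviving $u\in Z(t)$ with $\eta_u(t)\in\Delta$. When $k\ge1$, particles far from the axis may cross the barrier without ever contributing to $\mathcal N$. The next lemma takes this into account.

\begin{lemma}\label{cross}
There is a random set $\mathcal R$ of particles, each taken at a specified time, such that $\lim_{K\to\infty}\limsup_{t\to\infty}\E\#\mathcal R=0$ and the following hold.

(i) If $u\in\mathcal N$ first fails to be inside at time $\tau$, then $u_s\in\mathcal R$ for some $s\in[\tau,t]$.

(ii) If $\mathcal R=\emptyset$ and $L\le t/2$ is an integer, then all surviving particles of $Z(L)$ are inside throughout $[0,L]$.
\end{lemma}
\textbf{Proof: } For integers $0\le j<t$, put $j'=(j+1)\wedge t$ and $R_j=K(1+t-j)$. Say that a path \emph{crosses in step $j$} if $V(\eta(s))\le-\theta b(s)$ for some $s\in[j,j']$. Let $\mathcal R$ consist of:
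\begin{itemize}
\item[(1)] for $j\le t/2$, the particles of $Z(j')$ that cross in step $j$;
\item[(2)] for $j>t/2$, the particles of $Z(j')$ that are inside during $[0,j]$, satisfy $|\eta(j)|\le R_j$, and cross in step $j$;
\item[(3)] for $j>t/2$, the particles of $\mathcal N$ that are inside during $[0,j]$ and satisfy $|\eta(j)|>R_j$.
\end{itemize}
Properties (i) and (ii) follow by choosing $j$ so that the first exit time lies in $(j,j']$.

The oscillation of $\eta$ over unit time has exponential moments. So, given $\eta(j)=z$, the probability of crossing in step $j$ is $\lesssim e^{-V(z)-\theta b(j)}$. Also $n(j')\lesssim n(j)$. By \eqref{gir} and \eqref{G1}, the mean number of particles in (1) is
\[
\lesssim n(j)q^je^{-\theta b(j)}\le(1+j)^\kappa e^{-\theta K-\psi_t(j)}.
\]
In (2), this bound is multiplied by the $\bP$-probability of the conditions on $[0,j]$. By \eqref{dens} that probability is $\lesssim R_j^{2p+d}j^{-\kappa}$. Summing over $j$, the total for (1) and (2) is $\lesssim K^{2p+d}e^{-\theta K}$.

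Since $n(t)q^t=t^\kappa$, the mean number in (3) is
\[
\lesssim\int_{|z|>R_j}|z|^{2p}\,\bE_z\big[e^{-c|\eta(t-j)|}\big]\d z\lesssim e^{C(t-j)-cR_j/2}.
\]
The sum of these terms over $j$ tends to $0$ as $K\to\infty$, uniformly in large $t$.
\qed

\section{Proof of Theorem \ref{T1}}

Fix $K$ and $s_0\in\N$, and put $T=t-s_0$ and $H=(K+1)/\theta$. Take $K_1$ from Lemma \ref{one}(c). Let $\Xi$ be the number of $K$-regular $u\in Z(t)$ for which the path $z_0+\eta_u(s_0+\cdot)-\eta_u(s_0)$ realizes $\mathcal A(K_1-H\psi_T)$.

\begin{lemma}\label{second}
For large $t$, with constants independent of $s_0$,
\[
\E[\Xi\mid\T]\asymp q^{-s_0}\frac{N_t^K}{n(t)},\qquad\mathrm{Var}(\Xi\mid\T)\lesssim e^{K\psi(s_0)}\,\E[\Xi\mid\T].
\]
\end{lemma}
\textbf{Proof: } The first claim follows from Lemma \ref{one}(a) and (c). Given $\T$, particles with different ancestors at time $s_0$ contribute independently to $\Xi$. For any other pair $u\ne u'$, let $j=s_0+i$ be the last integer time at which the two have a common ancestor. Their paths separate during $[j,j+1]$. Given $u$ and $j$, there are at most $N_t(u_j)$ choices of $u'$.

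Apply Lemma \ref{one}(d) with $x=(K+1)\psi_T(i)-C$, where $C$ depends on $K$. Then use \eqref{G2} and $\psi_t(j)\le\psi(s_0)+\psi_T(i)$. These pairs contribute at most a constant times
\[
N_t^Kq^TT^{-\kappa}e^{K\psi(s_0)}\sum_{0\le i\le T}\big(1+i\wedge(T-i)\big)^{4p}e^{-\psi_T(i)} ,
\]
and the sum is bounded.
\qed

Take $s_0=0$, and choose $K$ so that $\E N_t^K\ge n(t)/2$ for large $t$. Since $N_t^K\le e^{K\psi(0)}n(t)$, the lemma gives $\E\Xi\gtrsim1$ and $\E\Xi^2\lesssim1$. Hence, for every $k\ge0$,
\begin{equation}\label{PZ}
\liminf_{t\to\infty}\P(\mathcal N\ne\emptyset)>0 .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{T1}: } Here $k=0$, and we take $A=0$. If $x>K+3\psi(0)/\theta$, a particle above $m(t)+x$ is not inside at time $t$. So the upper bound follows from Lemma \ref{cross}(i).

For the lower bound, (A2) makes $\P(N_t-N_t^K>\varepsilon n(t)/2)$ small for large $K$ and $t$. Fix such a $K$. On $\{N_t^K\ge\varepsilon n(t)/2\}$, Lemma \ref{second} and Chebyshev's inequality give, for large $t$,
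\[
\P(\Xi=0\mid\T)\lesssim\varepsilon^{-1}e^{K\psi(s_0)-\lambda s_0}.
\]
This is small when $s_0$ is large. If $\Xi>0$, then $M_t-m(t)\ge\min_{v\in Z(s_0)}\xi_v(s_0)-1$ for large $t$. The right side is a finite random variable that does not depend on $t$, which completes the proof.
\qed

\section{Convergence of the extremal process}

We now assume (A3) as well. Let $\mathcal G_L$ be generated by the whole tree $\T$ and by the positions up to time $L$. Define
\[
D_L=\sum_{w\in Z(L)\text{ surviving}}W(w)\,U(\xi_w(L))\,e^{\lambda L-V(\xi_w(L))}.
\]
For $k=0$ this is the variable in Theorem \ref{T2}.

A \emph{test function} is a measurable $\phi:\R\times\Sigma\times S\to[0,\infty]$ that vanishes outside some $\Delta\times S$. Put $\phi_a(z,i)=\phi(z-ae,i)$. Let $\mathbf t$ be a marked tree of height $r$ with $|\mathbf t|\ge1$ particles at time $r$. Run the motion $\xi$ on $\mathbf t$ from $z$, and put
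\[
Q_\phi(\mathbf t,z)=1-\E\exp\Big\{-\sum_{u\text{ surviving}}\phi(\xi_u(r),I_u(r))\Big\},
\]
\[
G_\phi(\mathbf t)=\frac{\chi e^{\lambda r}}{|\mathbf t|}\int_\Gamma U(z)e^{V(z)}Q_\phi(\mathbf t,z)\,\d z,\qquad C_r(\phi)=\nu_r(G_\phi).
\]
A union bound and Girsanov's theorem give
\begin{equation}\label{dom}
e^{V(z)}Q_\phi(\mathbf t,z)\le|\mathbf t|\,e^{-\lambda r}\,\E\big[e^{V(z+B_r)};z+B_r\in\Delta\big],
\end{equation}
where $B$ is a standard Brownian motion. The right side decays exponentially in $|z|$. In particular, $G_\phi$ is bounded.

\begin{prop}\label{poisson}
For every test function $\phi$ and every $a\in\R$,
\[
\lim_{L,r\to\infty}\limsup_{t\to\infty}\E\Big|\E\big[e^{-\langle\mathcal E_t,\phi_a\rangle}\mid\mathcal G_L\big]-\exp\{-e^{-\theta a}C_r(\phi)D_L\}\Big|=0 .
\]
\end{prop}
\textbf{Proof: } Enlarge $\Delta$ so that $\phi_a$ also vanishes outside $\Delta\times S$. Fix $\varepsilon>0$. Choose $K\ge|a|+1$ so that $\E\#\mathcal R\le\varepsilon$ for large $t$. Given $K'$, call $u\in\mathcal N$ \emph{good} if it is inside throughout $[0,t]$, is $K'$-regular, and satisfies
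\[
\eta_u(s)\in\Gamma-\frac{K'+1}\theta\psi_t(s)e\qquad\text{for }L\le s\le t-r .
\]
Call $u\in\mathcal N$ \emph{bad} if it is inside throughout $[0,t]$ but is not good. By Lemma \ref{one}(a) and (A2), we can fix $K'$ so that the irregular bad particles have mean number at most $\varepsilon$ for large $t$. By Lemma \ref{one}(b), all bad particles then have mean number at most $2\varepsilon$, once $L$, $r$ and then $t$ are large.

{\bf Step 1: Poisson approximation.} For $v\in Z(t-r)$, put
\[
J_v=1-\exp\Big\{-\sum_{u\text{ good}:\ u_{t-r}=v}\phi_a(\eta_u(t),I_u(t))\Big\}.
\]
Outside an event of probability $3\varepsilon$, we have $e^{-\langle\mathcal E_t,\phi_a\rangle}=\prod_v(1-J_v)$. For $w\in Z(L)$, set
\[
\alpha_w=1-\E\Big[\prod_{v:\,v_L=w}(1-J_v)\Bigm|\mathcal G_L\Big],\qquad\bar\alpha_w=\sum_{v:\,v_L=w}\E[J_v\mid\mathcal G_L].
\]
The families of different $w$ are independent given $\mathcal G_L$. Therefore
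\begin{equation}\label{prod}
\Big|\E\Big[\prod_v(1-J_v)\Bigm|\mathcal G_L\Big]-e^{-\sum_w\bar\alpha_w}\Big|\le\sum_w(\bar\alpha_w-\alpha_w)+\sum_w\bar\alpha_w^2 .
\end{equation}
By Bonferroni's inequality, the mean of the first sum is at most the mean number of pairs of good particles with $u_L=u'_L$ and $u_{t-r}\ne u'_{t-r}$. Such a pair separates at a time $s\in[L,t-r]$, and at that time $V(\eta_u(s))\ge(K'+1)\psi_t(s)$. Group the pairs by the last integer time $j$ of common ancestry. Lemma \ref{one}(d) and \eqref{G2} bound their mean number by a constant times
\begin{equation}\label{tail}
\sum_{L\le j\le t-r}\big(1+j\wedge(t-j)\big)^{4p}e^{-\psi_t(j)}.
\end{equation}
To bound $\E\sum_w\bar\alpha_w^2$, expand the square as a sum over pairs of $K'$-regular descendants of $w$, moving independently after time $L$. Lemma \ref{one}(d) with $s=L$ and \eqref{G2} bound it by a constant times the term $j=L$ of \eqref{tail}. So the mean of \eqref{prod} tends to $0$ as $t\to\infty$ and then $L,r\to\infty$.

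{\bf Step 2: a straight barrier.} Let $l$ be affine on $[L,t-r]$, with $l(L)=0$ and $l(t-r)=a_t+a$. Define $J'_v=0$ unless $v$ survives and $\xi_v(s)\in\Gamma+l(s)e$ for all $s\in[L,t-r]$. In that case define $J_v'$ like $J_v$, but with the sum taken over all surviving descendants of $v$.

For large $t$ we have $|l(s)-\frac sta_t|\le|a|+1$. So, if $L$ and $r$ are large, this line lies between the two barriers in the definition of a good particle. In particular $J_v\le J_v'$.

Let $\Omega\in\mathcal G_L$ be the event that all surviving particles of $Z(L)$ are inside during $[0,L]$. Then $\P(\Omega^c)\le\varepsilon$. On $\Omega$, if $J_v<J'_v$, then $v$ is inside during $[0,t-r]$ and has a descendant in $\mathcal N$ that is not good. By Lemma \ref{cross}(i), $v$ then has a descendant that is bad or belongs to $\mathcal R$. Different $v$ have different descendants, so
\[
\E\Big[1_\Omega\sum_v(J_v'-J_v)\Big]\le3\varepsilon .
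\]
It remains to prove that, for fixed $L$ and $r$,
\begin{equation}\label{first}
\sum_{v\in Z(t-r)}\E[J'_v\mid\mathcal G_L]\longrightarrow e^{-\theta a}C_r(\phi)D_L\quad\text{in probability}.
\end{equation}

{\bf Step 3: the first moment.} Let $w\in Z(L)$ survive, and put $z'=\xi_w(L)$ and $T=t-L-r$. Let $v\in Z(t-r)$ descend from $w$ and have descendants at time $t$, and let $\mathbf t_v$ be its subtree of height $r$. Write $\xi_v(t-r)=z+(a_t+a)e$. Girsanov's theorem and $e^{-\lambda t-\theta a_t}=t^\kappa/n(t)$ give
\[
\E[J'_v\mid\mathcal G_L]=\frac{e^{\lambda(L+r)-\theta a-V(z')}}{n(t)}\int_\Gamma k_t(z',z)\,e^{V(z)}Q_\phi(\mathbf t_v,z)\,\d z,
\]
where
\[
k_t(z',z)=t^\kappa g_T\big(z-z'+(a_t+a)e\big)\,\bP^T_{z',z}(\mathcal B(0)).
\]
By \eqref{hk2} and $a_t=o(\sqrt t)$, we have $k_t(z',z)\to\chi U(z')U(z)$. By Lemma \ref{bridge}(i), $k_t(z',z)\lesssim(1+|z|+|z'|)^{2p}$. Together with \eqref{dom}, dominated convergence gives
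\[
\sum_{v:\,v_L=w}\E[J'_v\mid\mathcal G_L]=e^{-\theta a}U(z')e^{\lambda L-V(z')}\frac1{n(t)}\sum_{u\in Z(t):\,u_L=w}G_\phi(\mathbf t_r(u))+o(1)\frac{N_t(w)}{n(t)} .
\]
Since $Z(L)$ is finite, (A3) yields \eqref{first}.
\qed

\noindent\textbf{Proof of Theorems \ref{T2} and \ref{T5}: } The tree of Theorem \ref{T5} is the Yule tree. It has $\ell=0$, and it satisfies (A1)--(A3) by Theorem \ref{T4}, whose proof in Section 6 is independent of this section. For the half-plane, $\Gamma$ is a wedge of opening $\omega$, so $p=\pi/\omega$.

{\bf Step 1: Laplace functionals.} Let $\Psi_\phi$ be a weak limit point in $L^2$ of $e^{-\langle\mathcal E_t,\phi\rangle}$. Conditional expectation is weakly continuous, the $L^1$ norm is weakly lower semicontinuous, and $\E[\Psi_\phi\mid\mathcal G_L]\to\Psi_\phi$. So Proposition \ref{poisson} implies
\begin{equation}\label{L1}
e^{-C_r(\phi)D_L}\longrightarrow\Psi_\phi\quad\text{in $L^1$ as }L,r\to\infty .
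\end{equation}
In particular, the limit point is unique.

Take first $\phi=1_{\Delta\times S}$. By Lemmas \ref{one}(a) and \ref{cross}, $\#\mathcal N$ is tight, so $\Psi_\phi>0$ a.s. By \eqref{PZ}, $\P(\Psi_\phi<1)>0$. Thus $C_r(\phi)D_L$ converges in probability to a finite variable that is not a.s.\ zero. Comparing two values of $r$ with the same $L$ shows that $C_r(\phi)/C_{r'}(\phi)\to1$ as $r,r'\to\infty$. Hence $C_r(\phi)$ has a limit in $(0,\infty)$. It follows that $D_L$ converges in probability to a finite $D_\infty$ with $\P(D_\infty>0)>0$.

For a general $\phi$ vanishing outside $\Delta\times S$, we have $C_r(\phi)\le2C_r(1_{\Delta\times S})$. So $C_r(\phi)$ is bounded, and \eqref{L1} forces it to converge to some $C(\phi)$. Using also the parameter $a$ in Proposition \ref{poisson}, we conclude that for every bounded random variable $\zeta$,
\begin{equation}\label{laplace}
\lim_{t\to\infty}\E\big[\zeta e^{-\langle\mathcal E_t,\phi\rangle}\big]=\E\big[\zeta e^{-C(\phi)D_\infty}\big],\qquad C(\phi_a)=e^{-\theta a}C(\phi).
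\end{equation}
Let $\phi$ be $\infty$ at positive positions and $0$ elsewhere. This gives the law of the maximum, with $C_*=C(\phi)\in(0,\infty)$.

{\bf Step 2: the decoration.} By its definition, $e^{-C_r(\phi)}$ is the Laplace functional of a Poisson cluster process $\Pi_r$. Let $\nu_0$ be the law of the marks given by (A3). Lemmas \ref{one}(a) and \ref{cross}, with the uniform integrability of $N_t/n(t)$, give for $\phi\le1_{\Delta\times S}$
\[
1-\E e^{-C(\phi)D_\infty}\le\limsup_{t\to\infty}\E\#\mathcal R+c_K\int\!\!\int\phi(z,i)(1+|z|)^{2p}e^{V(z)}\,\d z\,\nu_0(\d i),
\]
where $c_K<\infty$ depends on the barrier. So $C(\phi^{(j)})\to0$ whenever $\phi^{(j)}\le1_{\Delta\times S}$ and $\phi^{(j)}\to0$ almost everywhere for $\d z\,\nu_0(\d i)$. Apply this to $j^{-1}1_{\Delta\times S}$, and to the indicators of the complements in $\Delta\times S$ of compact sets that exhaust it up to a null set. It follows that $(\Pi_r)$ is tight.

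Therefore $\Pi_r$ converges to an infinitely divisible point process. Its cluster representation \cite[Chapters 3 and 4]{Ka} gives a unique measure $\Lambda$ on nonzero configurations such that, for bounded continuous test functions,
\[
C(\phi)=\int\big(1-e^{-\langle\mu,\phi\rangle}\big)\Lambda(\d\mu).
\]
Write $\mu=x+\mathcal D$, where $x$ is the rightmost position of $\mu$. By \eqref{laplace}, $\Lambda(x>0)=C_*$, and translating a set of configurations by $a$ multiplies its $\Lambda$-measure by $e^{-\theta a}$. Hence $\Lambda$ is the product of $C_*\theta e^{-\theta x}\d x$ and a probability law for $\mathcal D$. So $\E e^{-C(\phi)D_\infty}$ is the Laplace functional of the process in Theorem \ref{T2}, and $\mathcal E_t$ converges to that process.

{\bf Step 3: positivity of $D_\infty$.} By \eqref{laplace}, for every event $F$,
\begin{equation}\label{pos}
\P(F,\ D_\infty>0)=\lim_{x\to\infty}\lim_{t\to\infty}\P(F,\ M_t>m(t)-x).
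\end{equation}
Let $k=0$. Taking $F=\{W>\varepsilon\}$ and using Theorem \ref{T1}, we get $D_\infty>0$ a.s.\ on $\{W>0\}$. On $\{W=0\}$ all weights vanish, so $D_\infty=0$.

In the model of Theorem \ref{T5}, $D_\infty=0$ on extinction. Let $w(y)>0$ be the probability of $\{D_\infty>0\}$ when the process starts from $(0,y)$. Translating all particles by $y'\in\Sigma$ can only reduce the killing, so \eqref{pos} gives $w(y+y')\ge w(y)$. Fix a unit vector $y_*\in\Sigma$. Then $w(y)\ge w(\varepsilon y_*)$ whenever $\mathrm{dist}(y,\partial\Sigma)>\varepsilon$.

By convexity, we can choose $\varepsilon$ so small that a path started within $\varepsilon$ of $\partial\Sigma$ survives for unit time with probability at most $e^{-\lambda}/2$. A first moment bound shows that, on survival, there are infinitely many integer times $j$ at which some surviving particle is farther than $\varepsilon$ from $\partial\Sigma$. At such a time, the branching property and \eqref{pos} give $\P(D_\infty>0\mid\mathcal F_j)\ge w(\varepsilon y_*)$, where $\mathcal F_j$ is the history up to time $j$. L\'evy's zero-one law shows that $D_\infty>0$ a.s.\ on survival.
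\qed

\section{Multitype branching Brownian motion}

Let $\mathcal F_s$ be the history of the multitype tree up to time $s$. We use the von Bahr--Esseen inequality \cite{BE}: for martingale differences $\zeta_i$ and $0<\gamma\le1$,
\[
\E\Big|\sum_i\zeta_i\Big|^{1+\gamma}\le2\sum_i\E|\zeta_i|^{1+\gamma}.
\]

\noindent\textbf{Proof of Theorem \ref{T4}: } Put $\gamma=\delta^2/(1+2\delta)$, so that $\frac\gamma\delta+\frac{1+\gamma}{1+\delta}=1$. We claim that, for large $t$ and integers $0\le j\le t$,
\begin{equation}\label{moment}
\E\sum_{v\in Z(j)}N_t(v)^{1+\gamma}\lesssim n(t)^{1+\gamma(1-j/t)}e^{C'\psi_t(j)}.
\end{equation}
The case $j=t$ is trivial. For an integer $l<t$, put $l'=(l+1)\wedge t$. For $w\in Z(l)$, let
\[
\Upsilon_w=\sum_{w'\in Z(l'):\,w'_l=w}P_{t-l'}1(I_{w'}(l')).
\]
Then, for $v\in Z(j)$,
\[
N_t(v)=\E[\Upsilon_v\mid\mathcal F_j]+\sum_{j\le l<t}\ \sum_{w\in Z(l):\,w_j=v}\big(\Upsilon_w-\E[\Upsilon_w\mid\mathcal F_l]\big).
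\]
Given $\mathcal F_l$, the terms of the inner sum are independent. So the left side of \eqref{moment} is $\lesssim\sum_{j\le l<t}\E\sum_{w\in Z(l)}\Upsilon_w^{1+\gamma}$.

We have $\Upsilon_w^{1+\gamma}\le N_{l'}(w)^\gamma\sum_{w'}(P_{t-l'}1(I_{w'}(l')))^{1+\gamma}$. H\"older's inequality for the measure $\E\sum_{w'\in Z(l')}$ then gives
\[
\E\sum_{w\in Z(l)}\Upsilon_w^{1+\gamma}\le\Big(\E\sum_{w\in Z(l)}N_{l'}(w)^{1+\delta}\Big)^{\gamma/\delta}\Big(P_{l'}\big[(P_{t-l'}1)^{1+\delta}\big](o)\Big)^{\frac{1+\gamma}{1+\delta}}.
\]
By (M1) and (A1), the first bracket is $\lesssim n(l)\le n(t)^{l/t}e^{2\psi_t(l)}$. By (M2), the product is therefore $\lesssim n(t)^{1+\gamma(1-l/t)}e^{C'\psi_t(l)}$. For large $t$ we have $n(t)^{1/t}\ge e^{\lambda/2}$, and $\psi_t(l)\le\psi_t(j)+\psi(l-j)$. Summing over $l\ge j$ proves \eqref{moment}.

By \eqref{moment} and Markov's inequality, the mean number of $u\in Z(t)$ that violate $K$-regularity at time $j$ is $\lesssim n(t)e^{(C'-\gamma K)\psi_t(j)}$. Summing over $j$ gives (A2).

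Now assume (M3). For $v\in Z(s)$, let $N_t^G(v)=\sum_{u\in Z(t):u_s=v}G(\mathbf t_r(u))$. Fix an integer $j\ge s$. Given $\mathcal F_j$, $N_t^G(v)$ is a sum of independent terms indexed by the descendants $w\in Z(j)$ of $v$, each bounded by $\|G\|_\infty N_t(w)$. Hence \eqref{moment} gives
\[
\limsup_{t\to\infty}\E\sum_{v\in Z(s)}\Big|\frac{N_t^G(v)-\E[N_t^G(v)\mid\mathcal F_j]}{n(t)}\Big|^{1+\gamma}\lesssim e^{-\gamma\lambda j/2+C'\psi(j)},
\]
which tends to $0$ as $j\to\infty$. By (M3), almost surely,
\[
\frac{\E[N_t^G(v)\mid\mathcal F_j]}{n(t)}\longrightarrow\nu_r(G)\,W_j(v),\qquad W_j(v)=e^{-\lambda j}\sum_{w\in Z(j):\,w_s=v}h(I_w(j)).
\]
Taking $G=1$ shows that $N_t(v)/n(t)$ and $W_j(v)$ converge in probability to a common limit $W(v)$. A general $G$ then gives (A3).
\qed

\noindent\textbf{Proof of Corollary \ref{C1}: } The function $e^{-\lambda t}n(t)$ is bounded and tends to $h(o)>0$. It is also bounded below, because $n(t')\lesssim e^{\lambda(t'-t)}n(t)$ for $t'\ge t$. So $\ell$ is bounded and convergent, and (A1) holds with $\psi(s)=C(1+s)^{1/4}$. The left side of (M2) is $\lesssim e^{\delta\lambda(t-s)}n(t)$, which gives (M2). Finally, (M3) holds with $h/h(o)$ in place of $h$ and $\nu_r(G)=e^{-\lambda r}g(F)$, where $F$ is the function defined after (M3).
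\qed

\noindent\textbf{Proof of Corollary \ref{C2}: } The population is dominated by a Yule process, so (M1) holds with $\delta=1$. Let $\zeta$ be the random walk and $O_t$ the time it spends at $0$ up to time $t$. Then $P_tf(i)=e^{\lambda t}\E_i[e^{-\beta O_t}f(\zeta_t)]$. The function $f_t(i)=\E_ie^{-\beta O_t}$ is nonincreasing in $t$ and satisfies
\[
f_t(i)=1-\beta\int_0^t\P_i(\zeta_s=0)f_{t-s}(0)\,\d s .
\]
With $R_i(z)=\int_0^\infty e^{-zt}\P_i(\zeta_t=0)\d t$, this gives
\[
\int_0^\infty e^{-zt}f_t(i)\,\d t=\frac{1+\beta(R_0(z)-R_i(z))}{z(1+\beta R_0(z))}.
\]
As $z\downarrow0$, $R_0(z)\sim(2z)^{-1/2}$ on $\mathbb Z$ and $R_0(z)\sim\pi^{-1}\log(1/z)$ on $\mathbb Z^2$. The numerator increases to a limit $h(i)\lesssim1+|i|^2$, by Fourier inversion. Karamata's Tauberian theorem for monotone densities gives
\[
f_t(0)\sim\frac1\beta\sqrt{\frac2{\pi t}}\ \text{ on }\mathbb Z,\qquad f_t(0)\sim\frac\pi{\beta\log t}\ \text{ on }\mathbb Z^2,\qquad f_t(i)\sim h(i)f_t(0).
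\]
Monotonicity and the Laplace transform at $z=1/t$ also give $f_t(i)\lesssim h(i)f_t(0)$, uniformly in $i$ and $t\ge1$. Since $\ell(t)=\log f_t(0)$, we obtain the stated centerings, and (A1) with $\psi(s)=C(1+s)^{1/4}$.

Condition (M2) reads
\[
\E_0\big[e^{-\beta O_s}f_{t-s}(\zeta_s)^2\big]\le f_t(0)^{2-s/t}e^{C\psi_t(s)}.
\]
For $s\le t/2$, the left side is $\lesssim(1+s)^2f_t(0)^2$, which suffices. For $s>t/2$, it is at most $f_t(0)$, while $f_t(0)^{-(1-s/t)}\lesssim t^{1-s/t}\le1+t-s$. This proves (M2).

For (M3), note that $F(j)$ tends to its value for the Yule tree as $|j|\to\infty$. For each fixed $j$,
\[
\E_i[e^{-\beta O_t};\zeta_t=j]\le f_{t/2}(i)\sup_{j'}\P_{j'}(\zeta_{t/2}=j)=o(f_t(0)).
\]
So (M3) holds with the same measures $\nu_r$ as for the Yule tree. These determine the decoration.

Finally, the type along one line of descent is recurrent, and so equals $0$ at infinitely many integer times. At each of them the conditional probability of $\{W>0\}$ is at least $\P_0(W>0)>0$. By L\'evy's zero-one law, $W>0$ a.s.
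\qed

\section{Proof of Theorem \ref{T3}}

Choose $c\in(0,1]$ with $c\psi'(0)<\lambda$. Let every particle split in two at rate $\lambda-c\psi'(s)$ at time $s$. Then $\ell(s)=-c(\psi(s)-\psi(0))$, and (A1) holds. Regard time as the type, and discard it as a mark. The left side of (M2) is $n(t)^{1+\delta}n(s)^{-\delta}$, so (M2) follows from (A1). Condition (M1) is clear, and (M3) holds because $\psi'(s)\to0$. Theorem \ref{T4} gives (A2) and (A3). The tree is a time-changed Yule tree, so $W>0$ a.s.

Use the notation of Section 3 with $k=0$, and put $\psi^\circ(s)=(1+s)^{1/4}$. Since $\ell$ is convex, \eqref{G1} holds with $\psi^\circ$ in place of $\psi$. Also $a_t/t\to0$ and $n(j')\lesssim n(j)$. Nothing else about the tree was used in Lemma \ref{cross}. So that lemma holds for the barrier $b=K+3\psi^\circ_t/\theta$.

The estimate for case (1) of that lemma, applied to $\xi$, gives a second barrier. With probability tending to $1$ as $K\to\infty$, all particles satisfy
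\[
\xi_u(s)\le K+\frac{\ell(s)+\psi^\circ(s)}\theta\qquad\text{for all }s\ge0 .
\]
Indeed, the mean number of particles of $Z(j+1)$ that violate this during $[j,j+1]$ is $\lesssim e^{-\theta K-\psi^\circ(j)}$.

Fix $K$ and $A$. Let $F_L$ be the event that a path stays below $K+1+(\ell+\psi^\circ)/\theta$ during $[0,L]$. It suffices to show that the mean number of $u\in\mathcal N$ that are always inside and have $\eta_u\in F_L$ tends to $0$, as $t\to\infty$ and then $L\to\infty$. By \eqref{gir}, Lemma \ref{bridge}(i) and dominated convergence, this reduces to proving, for each $z$, that
\[
\lim_{L\to\infty}\limsup_{t\to\infty}t\,\bP^t_{0,z}\big(\mathcal B(b)\cap F_L\big)=0 .
\]
By Lemma \ref{bridge}(ii) for $\psi^\circ$, we may replace $\mathcal B(b)$ by $\mathcal B(K_0)$ for a large constant $K_0$, with an arbitrarily small error. Apply \eqref{hk1} on $[L,t]$. For a standard Brownian motion $B$, and with a constant independent of $L$,
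\[
\limsup_{t\to\infty}t\,\bP^t_{0,z}\big(\mathcal B(K_0)\cap F_L\big)\lesssim\E\Big[K_0-B_L;\ \max_{s\le L}B_s<K_0,\ B\in F_L\Big]=K_0\,\P(K_0-R\in F_L).
\]
Here $R$ is a three-dimensional Bessel process started from $K_0$.

We use the Dvoretzky--Erd\H os test \cite{DE}. If $f>0$ and $f(s)/\sqrt s$ is nonincreasing, then $R_s\le f(s)$ for arbitrarily large $s$ with probability $0$ or $1$, according as $\int^\infty f(s)s^{-3/2}\d s$ converges or diverges. Thus, almost surely, $R_s/\psi^\circ(s)\to\infty$ and $\liminf R_s/\psi(s)=0$.

If $K_0-R\in F_L$ for all $L$, then $\theta R_s+\psi^\circ(s)\ge c\psi(s)-C$ for all $s$. This contradicts the two limits just stated. So $\P(K_0-R\in F_L)\to0$. Hence $\P(M_t>m(t)-A)\to0$ for every $A$.
\qed

\end{document}
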